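\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{{\bf R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Distance function solutions in every dimension]
{Distance function solutions of the collapsing sandpile problem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variational models of collapsing sandpiles and of compression
molding, and the nonlocal curvature laws attached to them. For sandpiles we show
that the law is equivalent to the variational problem, with no assumption on the
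geometry of the moving sets. We then ask whether a solution that starts as the
distance function of a set keeps this form. In every dimension it does so for all
time if the set is convex, and for a short time if the boundary is $C^2$. For a
certain set with $C^{1,1}$ boundary the form is lost at once. For compression
molding we prove existence and uniqueness of convex solutions in every dimension.
\end{abstract}

\maketitle

This paper concerns two evolution problems that arise from the $p$-Laplacian as
$p\to\infty$: the collapsing sandpiles model of Evans, Feldman and Gariepy
\cite{EFG}, and the compression molding model of Aronsson and Evans \cite{AE}.
Formal calculations in those papers predict solutions given by the distance
function of a moving set. The velocity of the boundary should be determined by
its principal curvatures and by the radius of the largest ball touching it from
inside.

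Feldman \cite{Fel} proved a conditional form of this prediction. If a Lipschitz
family of sets obeys the geometric law and satisfies a uniform exterior ball
condition, then its distance function solves the variational problem. The
exterior ball condition covers convex sets and sets with $C^{1,1}$ boundary.
Andrews and Feldman \cite{AF} then constructed such families in the plane from
convex initial data, by a version of Perron's method. To our knowledge, existence
has remained open for convex sets in dimension three and higher, and for general
nonconvex sets in every dimension.

For the sandpiles model we remove the geometric hypotheses from Feldman's theorem
and prove its converse. We then show that the moving sets exist, in every
dimension, for all time if the initial set is convex, and for a short time if its
boundary is $C^2$. It is natural to expect short time existence for every initial
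set allowed in \cite{Fel}. We show that this is false, already for $C^{1,1}$
boundaries.

The sandpile results are stated in Section \ref{Model} and proved in Sections
\ref{Rays}--\ref{PfCounter}. Compression molding is treated in Section
\ref{Mold}.

\section{Notation}

Throughout, $n\ge2$, $S$ is the unit sphere of $\bR^n$, and $\cH^{n-1}$ is
Hausdorff measure. For a bounded open set $\Omega\subset\bR^n$ put
$\Gamma=\partial\Omega$ and $d_\Omega(x)=\operatorname{dist}(x,\bR^n\setminus\Omega)$.
A family $\{\Omega_t\}$ of convex sets is called Lipschitz if it is Lipschitz in
$t$ for the Hausdorff distance.

Suppose that $\Omega$ is convex or has $C^{1,1}$ boundary. At $\cH^{n-1}$ a.e.\
$y\in\Gamma$ there are an outer normal $\nu$ and principal curvatures
$\kappa=(\kappa_1,\dots,\kappa_{n-1})$, taken positive for balls. Let $\gamma(y)$
be the radius of the largest ball in $\Omega$ that touches $\Gamma$ at $y$. Then
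$\kappa_i\gamma\le1$, and the area formula gives (cf.\ \cite[Section 3]{Fel})
\begin{equation}\label{area}
\int_\Omega\varphi\,dx=\int_\Gamma\int_0^{\gamma(y)}\varphi(y-s\nu)
\prod_{i=1}^{n-1}(1-\kappa_is)\,ds\,d\cH^{n-1}(y).
\end{equation}
Define
\begin{equation}\label{defF}
F(\kappa,\gamma)=\frac{\int_0^\gamma s\prod_i(1-\kappa_is)\,ds}
{\int_0^\gamma\prod_i(1-\kappa_is)\,ds}.
\end{equation}

Let $u$ be a $1$-Lipschitz function with compact support. A \emph{ray} of $u$ is
a maximal nondegenerate segment on which $u$ is affine with slope $1$. An
\emph{open ray} is a ray without its endpoints, and $\cT$ is the union of the open
rays. Denote by $\delta<\gamma$ the values of $u$ at the ends of a ray. By Lemma
\ref{LemRays} below, almost every ray crosses a level set $\{u=q\}$,
$\delta<q<\gamma$, at a point where that level set has principal curvatures
$\lambda_1,\dots,\lambda_{n-1}$. On such a ray we put
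\begin{equation}\label{defM}
J(s)=\prod_{i=1}^{n-1}\bigl(1-\lambda_i(s-q)\bigr),\qquad
M[u]=\frac{\int_\delta^\gamma sJ(s)\,ds}{\int_\delta^\gamma J(s)\,ds}.
\end{equation}
Outside $\cT$ we put $M[u]=u$.

If $u=d_\Omega$ for an arbitrary bounded open set $\Omega$, then $\delta=0$. The
numbers $\kappa_i=\lambda_i/(1+q\lambda_i)\in[-\infty,1/\gamma]$ are the
generalized principal curvatures of $\Gamma$ at the foot of the ray (cf.\
\cite{HLW}). Then (\ref{defM}) becomes
\begin{equation}\label{MF}
M[d_\Omega]=F(\kappa,\gamma)\quad\mbox{a.e. in }\Omega,
\end{equation}
where the factor $1-\kappa_is$ is read as $s$ if $\kappa_i=-\infty$.

Finally, $\cK$ is the set of $1$-Lipschitz functions in $L^2(\bR^n)$, and
$I_\infty$ equals $0$ on $\cK$ and $+\infty$ elsewhere. Thus
$f\in\partial I_\infty[u]$ means that $u\in\cK$ and $\int f(v-u)\,dx\le0$ for all
$v\in\cK$.

\section{The collapsing sandpiles model}\label{Model}

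Let $g\ge0$ have compact support and Lipschitz constant $L>1$. By \cite{EFG}, as
$p\to\infty$ the solutions of $\partial_tu_p=\Delta_pu_p$ with initial value $g$
converge, for $t>0$, to a function of $x$ alone. This function is the profile of
the pile after its collapse. It equals $w(\cdot,\log L)$, where
\begin{equation}\label{evW}
w-\partial_tw\in\partial I_\infty[w]\quad\mbox{for a.e. }t>0
\end{equation}
and $w(\cdot,0)=g/L$. Our time variable is, up to a shift, the logarithm of the
one in \cite{EFG,Fel}. This removes the factors $1/t$ that appear there.

A solution of (\ref{evW}) is by definition locally absolutely continuous in $t$
with values in $L^2$. Every initial value in $\cK$ gives exactly one solution
\cite[Theorem 3.17]{Bre}. The law predicted in \cite{EFG} for solutions
$w=d_{\Omega_t}$ is
\begin{equation}\label{law}
V=F(\kappa,\gamma)\quad\mbox{on }\Gamma_t,
\end{equation}
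where $V$ is the outer normal velocity. For nonsmooth sets we measure the velocity
along the rays. That is, we say that $\{\Omega_t\}$ \emph{moves by} (\ref{law})
if, for a.e.\ $t$, we have $\partial_td_{\Omega_t}=F(\kappa,\gamma)$ a.e.\ in
$\Omega_t$.

\begin{theorem}\label{ThEquiv}
Let $w:[0,T]\to L^2(\bR^n)$ be absolutely continuous, and let the functions
$w(\cdot,t)$ be $1$-Lipschitz and vanish outside a fixed ball. Then $w$ solves
(\ref{evW}) if and only if, for a.e.\ $t$,
\[
\partial_tw=M[w(\cdot,t)]\quad\mbox{a.e. in }\bR^n.
\]
In particular, let $\Omega_t$ be arbitrary open subsets of a ball such that
$t\mapsto d_{\Omega_t}$ is absolutely continuous in $L^2$. Then $d_{\Omega_t}$
solves (\ref{evW}) if and only if $\{\Omega_t\}$ moves by (\ref{law}).
\end{theorem}

Under the hypotheses of \cite{Fel}, almost every ray starts at a point where the
velocity and the curvatures exist classically \cite[Section 3]{Fel}. So the main
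theorem of \cite{Fel} is a special case of the ``if'' part. Theorem \ref{ThEquiv}
also applies to any number of interacting cones $w=\max_kd_{\Omega^k_t}$, whose
rays may start at a height $\delta>0$.

\begin{theorem}\label{ThConvex}
Let $\Omega_0\subset\bR^n$ be a bounded open convex set. The solution of
(\ref{evW}) with initial value $d_{\Omega_0}$ equals $d_{\Omega_t}$ for all
$t\ge0$, where $\{\Omega_t\}$ is an expanding, locally Lipschitz family of convex
sets that moves by (\ref{law}). If $\Gamma_0$ is smooth with positive curvatures,
then every $\Gamma_t$ is $C^{1,1}$ and uniformly convex.
\end{theorem}

Thus, for convex $\Omega_0$, the pile $Ld_{\Omega_0}$ collapses to the distance
function of a convex set. The planar case goes back to \cite{AF}.

\begin{theorem}\label{ThSmooth}
Let $\Omega_0\subset\bR^n$ be a bounded open set with $C^2$ boundary. There is
$T>0$ such that the solution of (\ref{evW}) with initial value $d_{\Omega_0}$
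equals $d_{\Omega_t}$ for $0\le t\le T$. The $\Gamma_t$ are $C^2$ hypersurfaces
with uniformly bounded curvatures, and (\ref{law}) holds at every point for
$0<t\le T$.
\end{theorem}

\begin{theorem}\label{ThCounter}
For every $n\ge2$ there are $t_0>0$ and a bounded open set $\Omega_0\subset\bR^n$,
whose boundary is $C^{1,1}$ and is $C^\infty$ except at one point, with the
following property. If $w$ solves (\ref{evW}) with initial value $d_{\Omega_0}$,
then for no $t\in(0,t_0)$ is $w(\cdot,t)$ the distance function of an open set.
\end{theorem}

By Theorem \ref{ThEquiv}, no motion by (\ref{law}) starts from this set, although
the set satisfies the exterior ball condition. Its curvature is large compared
with the inverse of its diameter. We do not know whether arbitrarily small
negative curvature can have the same effect.

The ideas of the proofs are as follows. Theorem \ref{ThEquiv} says that
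$\partial_tw$ is the average of $w$ over the ray. Working with this average makes
it unnecessary to construct a transport density. Theorem \ref{ThConvex} rests on
the fact that, in every dimension, $F$ is a concave function of $\gamma$ and the
radii $1/\kappa_i$. Since $\gamma$ is concave in the support function, (\ref{law})
becomes a concave equation on the sphere, and its symmetries give a priori
estimates. In Theorem \ref{ThSmooth} the difficulty is that $\gamma$ depends on
second derivatives of the surface, in a nonsmooth way, where $\kappa_i\gamma=1$.
But $\partial F/\partial\gamma$ vanishes at exactly those points. For Theorem
\ref{ThCounter} we use barriers to contradict the concavity of $d_\Omega^2-|x|^2$.

\section{Transport rays. Proof of Theorem \ref{ThEquiv}}\label{Rays}

In the next two lemmas $u$ is $1$-Lipschitz with compact support. The first is
the ray decomposition of Monge--Kantorovich theory \cite{EG,CFM}. We recall its
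proof in order to identify the Jacobian.

\begin{lemma}\label{LemRays}
The open rays are disjoint, and the endpoints of rays form a Lebesgue null set.
There is a Borel set $Y$, contained in countably many $C^{1,1}$ hypersurfaces,
that meets each open ray exactly once and satisfies
\begin{equation}\label{disint}
\int_\cT\varphi\,dx=\int_Y\int_\delta^\gamma
\varphi\bigl(y+(s-q)Du(y)\bigr)J(s)\,ds\,d\cH^{n-1}(y)
\end{equation}
for bounded Borel $\varphi$. Here $q=u(y)$, and $J$ is given by (\ref{defM}) and
is positive on $(\delta,\gamma)$.
\end{lemma}

\begin{proof}
Let $\alpha(x)$, respectively $\beta(x)$, be the largest $r\ge0$ such that
$u(x')-u(x)$ equals $r$, respectively $-r$, for some $x'$ with $|x'-x|=r$. These
functions are upper semicontinuous, and $\cT$ is the union of the compact sets
$\cT_j=\{\alpha\ge1/j,\ \beta\ge1/j\}$. If $x\in\cT_j$ and $e$ is the direction of
a ray through $x$, then for all $z\in\bR^n$
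\[
1/j-|z-e/j|\le u(x+z)-u(x)\le|z+e/j|-1/j.
\]
Hence $|u(x+z)-u(x)-e\cdot z|\le j|z|^2/2$. It follows that $e=Du(x)$ and that
$Du$ is Lipschitz on $\cT_j$. By Whitney's extension theorem, $u$ and $Du$ agree
on $\cT_j$ with a $C^{1,1}$ function and its gradient.

So $Y_{q,j}=\cT_j\cap\{u=q\}$ lies in a $C^{1,1}$ hypersurface with normal $Du$.
Let $\lambda_i$ be the eigenvalues of the tangential differential of $-Du$. The
set $Y_{q,j}$ avoids the open balls $B_\alpha(y+\alpha Du(y))$ and
$B_\beta(y-\beta Du(y))$. Therefore $-1/\beta\le\lambda_i\le1/\alpha$ at
$\cH^{n-1}$ a.e.\ $y\in Y_{q,j}$, and $J>0$ on $(\delta,\gamma)=(q-\beta,q+\alpha)$.

Enumerate the sets $Y_{q,j}$ with $q$ rational. Remove from each one the points
whose ray meets an earlier one, and let $Y$ be the union of what remains. On each
piece the map $(y,s)\mapsto y+(s-q)Du(y)$ is Lipschitz for bounded $s$. For
$\delta<s<\gamma$ it is injective with Jacobian $J(s)$, so the area formula gives
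(\ref{disint}). The endpoints are the images of the graphs $s=\delta(y)$ and
$s=\gamma(y)$, which are null by Fubini's theorem.
\end{proof}

We set $M[u]=0$ on the open rays where the $\lambda_i$ are not defined. These rays
fill a null set. Now $M[u]$ is constant on each open ray, and by (\ref{disint})
\begin{equation}\label{cond}
\int(u-M[u])\psi\,dx=0
\end{equation}
for every bounded Borel $\psi$ that is constant on each open ray. These two
properties determine $M[u]$ a.e.\ on $\cT$, so it does not depend on the choice of
$Y$. For the same reason, if $\Omega$ is convex or has $C^{1,1}$ boundary, then
(\ref{area}) shows that (\ref{MF}) holds with the classical curvatures.

\begin{lemma}\label{LemSub}
(a) $u-M[u]\in\partial I_\infty[u]$.

(b) If $f\in\partial I_\infty[u]$ has compact support, then $\int fM[u]\,dx=0$.
\end{lemma}

\begin{proof}
(a) Let $v\in\cK$. On a ray, $v-u$ is a nonincreasing function of $s$. If $c$ is
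its value at $s=M[u]$, then $(s-M[u])(v-u-c)\le0$. Since
$\int_\delta^\gamma(s-M[u])J\,ds=0$, formula (\ref{disint}) gives
$\int(u-M[u])(v-u)\,dx\le0$.

(b) Every $1$-Lipschitz function agrees on the support of $f$ with a member of
$\cK$. So $u$ maximizes $\int fv\,dx$ among all $1$-Lipschitz $v$, and in
particular $\int f\,dx=0$. By Kantorovich--Rubinstein duality
\cite[Chapter 1]{Vil}, there is a measure $\Pi$ with marginals $f^+dx$ and $f^-dx$
that is concentrated on the pairs $(x,x')$ with $u(x)-u(x')=|x-x'|$. The marginals
are mutually singular and do not charge endpoints of rays. Hence $\Pi$ a.e.\ pair
consists of two distinct points of one open ray. Therefore
$\int fM[u]\,dx=\int(M[u](x)-M[u](x'))\,d\Pi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThEquiv}]
Sufficiency is Lemma \ref{LemSub}(a). For necessity, fix $t\in(0,T)$ at which
$w_t=\partial_tw$ exists in $L^2$ and (\ref{evW}) holds. Write $M=M[w(\cdot,t)]$.
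Both $f_1=w-w_t$ and $f_2=w-M$ have compact support and belong to
$\partial I_\infty[w(\cdot,t)]$. The function $t'\mapsto\int f_iw(\cdot,t')\,dx$
has a maximum at $t$, so $\int f_iw_t\,dx=0$. Also $\int f_iM\,dx=0$ by Lemma
\ref{LemSub}(b). Hence
\[
\int(M-w_t)^2dx=\int(f_1-f_2)(M-w_t)\,dx=0 .
\]
The last assertion follows from (\ref{MF}). Indeed, outside $\Omega_t$ we have
$M=0$, and $w_t=0$ a.e.\ there because $w\ge0$.
\end{proof}

We shall also need the standard comparison principle. Let $w,\tilde w$ be
solutions and $\phi=(w-\tilde w)^+$. Testing their inclusions with
$\min(w,\tilde w)$ and $\max(w,\tilde w)$ respectively gives
$\int(w_t-\tilde w_t)\phi\le\int\phi^2$. Thus
\begin{equation}\label{comp}
\|(w-\tilde w)^+(\cdot,t)\|_{L^2}\le e^t\|(w-\tilde w)^+(\cdot,0)\|_{L^2}.
\end{equation}
For a ball of radius $R$ we have $F=R/(n+1)$. So by Theorem \ref{ThEquiv} the
cones $(Re^{t/(n+1)}-|x-z|)^+$ are solutions. Comparing with them, we see that a
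solution with nonnegative, compactly supported initial value stays nonnegative and
compactly supported, and that
\begin{equation}\label{lower}
w(z,t)\ge e^{t/(n+1)}w(z,0)\quad\mbox{for all }z.
\end{equation}

\section{Concavity of the velocity}\label{Conc}

Let $\cC$ be the cone of all $(\rho,\gamma)\in\bR^{n-1}\times\bR$ with
$0<\gamma\le\min_i\rho_i$. Call a continuous function $f$ on $\cC$
\emph{admissible} if it is concave, homogeneous of degree one and symmetric in
$\rho$, satisfies $0<f\le\gamma$, and is smooth with nonnegative first derivatives
in the interior of $\cC$.

\begin{proposition}\label{PropConc}
The following functions are admissible:
\[
f^{\rm s}(\rho,\gamma)=F(1/\rho_1,\dots,1/\rho_{n-1},\gamma),\qquad
f^{\rm m}(\rho,\gamma)=\int_0^\gamma\prod_i(1-s/\rho_i)\,ds.
\]
\end{proposition}

The proof uses an inequality for third moments. Let $E$ denote the mean with
respect to a positive, continuous, nonincreasing probability density on
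$[0,\gamma]$, and let $s$ be the coordinate. Put
\[
\langle g_1,g_2,g_3\rangle=E\bigl[(g_1-Eg_1)(g_2-Eg_2)(g_3-Eg_3)\bigr].
\]

\begin{lemma}\label{LemMom}
Let $g,\tilde g$ be continuous convex functions on $[0,\gamma]$, with $g$ strictly
increasing and $\tilde g$ nondecreasing. Then $\langle s,g,\tilde g\rangle\ge0$.
Moreover, $\psi=(s-Es)(g-Eg)$ satisfies $\psi(\gamma)\ge E\psi>0$.
\end{lemma}

\begin{proof}
A nonincreasing density is a mixture of uniform densities on intervals $[0,Z]$
(Khinchine). Let $m_k$ be the $k$-th moment of $Z$. Then $Es^k=m_k/(k+1)$, so
$4\langle s,s,s\rangle=m_3-2m_1m_2+m_1^3$. This is the mean of $Z(Z-m_1)^2$, and
hence $\langle s,s,s\rangle\ge0$.

Next, $E\psi>0$ because $g$ is strictly increasing. Between the zeros of its two
factors $\psi$ is nonpositive. It decreases to the left of both zeros and
increases to the right of both. So $\chi=\psi-E\psi$ is nonpositive on an interval
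$[a,b]$, $a<b$, and nonnegative outside it. Let $\ell$ be the affine function that
equals $\tilde g$ at $a$ and $b$. Then $\ell'\ge0$, and $\chi(\tilde g-\ell)\ge0$
by convexity. Therefore
\[
\langle s,g,\tilde g\rangle=E[\chi\tilde g]\ge E[\chi\ell]=\ell'\,\langle s,g,s\rangle.
\]
Taking $g=s$ here shows that $\langle s,s,\tilde g\rangle\ge0$ for every
$\tilde g$ as in the lemma. In particular $\langle s,g,s\rangle\ge0$ for every $g$
as in the lemma, and the same inequality now gives the first assertion. Finally,
$E[\chi\,(s-\theta)^+]\ge0$ for all $\theta<\gamma$. Letting $\theta\to\gamma$ we
get $\chi(\gamma)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropConc}]
Only monotonicity and concavity need proof. Write $x=(\rho,\gamma)$. Homogeneity
gives $\sum_jx_jf_{x_ix_j}=0$, and so
\[
\sum_{i,j}f_{x_ix_j}\xi_i\xi_j=-\frac12\sum_{i\ne j}x_ix_jf_{x_ix_j}
\Bigl(\frac{\xi_i}{x_i}-\frac{\xi_j}{x_j}\Bigr)^2.
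\]
(This criterion for concavity is classical; see \cite{MM}.) It is thus enough to
show that the first derivatives and the mixed second derivatives are nonnegative
in the interior of $\cC$. For $f^{\rm m}$ this is seen by differentiating the
integral.

For $f=f^{\rm s}$, let $p$ be the probability density on $[0,\gamma]$ proportional
to $\prod_i(\rho_i-s)$. It is nonincreasing, and $f=Es$. The functions
$g_i=1/(\rho_i-s)$ are convex and strictly increasing. Put
$\psi_i=(s-Es)(g_i-Eg_i)$. For a fixed function $\varphi(s)$,
\[
\partial_{\rho_i}E\varphi=E[(\varphi-E\varphi)(g_i-Eg_i)],\qquad
\partial_\gamma E\varphi=p(\gamma)(\varphi(\gamma)-E\varphi).
\]
Hence $f_\gamma=p(\gamma)(\gamma-f)\ge0$ and, for $i\ne j$,
\[
f_{\rho_i}=E\psi_i,\qquad f_{\rho_i\rho_j}=\langle s,g_i,g_j\rangle,\qquad
f_{\rho_i\gamma}=p(\gamma)\bigl(\psi_i(\gamma)-E\psi_i\bigr).
\]
These are nonnegative by Lemma \ref{LemMom}.
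\end{proof}

\section{Motion of uniformly convex sets}\label{Flow}

We regard functions $h$ on $S$ also as homogeneous functions of degree one on
$\bR^n$, and we put $R[h]=\nabla^2h+hI$, where $\nabla$ is the covariant
derivative on $S$. Let $h$ be the support function of a convex set $\Omega$. Then
$Dh(\nu)$ is the boundary point with outer normal $\nu$, and the eigenvalues
$\rho_i$ of $R[h](\nu)$ are the radii of curvature there \cite[Section 2.5]{Sch}.
Write $\gamma(\nu)$ for the value of $\gamma$ at that point.

We say that $(z,s)\in\bR^n\times\bR$ lies \emph{below} $h$ if
$z\cdot\mu+s\le h(\mu)$ for all $\mu\in S$. It \emph{touches} $h$ at $\nu$ if, in
addition, equality holds at $\mu=\nu$. For a support function and $s>0$, lying
below $h$ means that $B_s(z)\subset\Omega$. So $\gamma(\nu)$ is the largest $s$
for which some $(z,s)$ touches $h$ at $\nu$.

\begin{proposition}\label{PropFlow}
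Let $f$ be admissible. Let $\Omega_0$ be a bounded convex set that contains $0$
and has smooth boundary with positive curvatures. There is an expanding family of
convex sets $\Omega_t$, $t\ge0$, starting from $\Omega_0$, whose support function
$h(\nu,t)$ has the following properties. On bounded time intervals $h$ is
Lipschitz, $h(\cdot,t)\in C^{1,1}(S)$, and the $\rho_i$ and $\gamma$ lie between
two positive constants. Moreover
\begin{equation}\label{hEq}
\partial_th=f(\rho,\gamma)\quad\mbox{a.e. on }S\times(0,\infty).
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1. An approximate equation.}
For $\xi\in\bR^{n-1}\times\bR$ put
\[
\bar f(\xi)=\min\Bigl\{\xi_n,\ \inf_{x\in\operatorname{int}\cC}Df(x)\cdot\xi\Bigr\}.
\]
By concavity and homogeneity, $\bar f=f$ on $\cC$. Euler's identity and
$f\le\gamma\le\rho_i$ show that the components of $Df$ have sum at most $1$. Thus
$\bar f$ is concave, homogeneous, nondecreasing, symmetric in its first $n-1$
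variables, and $1$-Lipschitz for the maximum norm.

Fix $\eps\in(0,1)$. For $h\in C(S)$, $\nu\in S$ and a unit vector $e\perp\nu$,
define
\begin{align*}
\Delta_eh(\nu)&=\frac{h(\nu\cos\eps+e\sin\eps)+h(\nu\cos\eps-e\sin\eps)
-2h(\nu)\cos\eps}{2(1-\cos\eps)},\\
\gamma_\eps[h](\nu)&=\max\bigl\{s-\eps^{-1}(h(\nu)-z\cdot\nu-s):
(z,s)\mbox{ below }h\bigr\},\\
\cF_\eps[h](\nu)&=\min\bar f\bigl(\Delta_{e_1}h(\nu),\dots,\Delta_{e_{n-1}}h(\nu),
\gamma_\eps[h](\nu)\bigr).
\end{align*}
The last minimum is over orthonormal bases of $\nu^\perp$. The maximum is attained
because the expression in braces is at most $s$, and $s\le\max h-|z|$. For smooth
$h$ we have $\Delta_eh\to R[h](e,e)$ uniformly as $\eps\to0$.

The operators $\Delta_e$ and $\gamma_\eps$ are positively homogeneous and
superadditive, and they commute with the addition of constants. They become order
preserving when a large multiple of $h(\nu)$ is added. It follows that $\cF_\eps$
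is a Lipschitz map of $C(S)$ into itself. It is positively homogeneous and
superadditive, it commutes with rotations, and $h\mapsto\cF_\eps[h]+\Lambda h$
preserves order for large $\Lambda$.

So the ordinary differential equation $\partial_th=\cF_\eps[h]$ in $C(S)$ defines
a semigroup $\Phi_t$. By Gronwall's inequality, a subsolution that starts below a
supersolution stays below it. In particular $\Phi_t$ preserves order. It commutes
with rotations and with multiplication by positive constants. Since a sum of
solutions is a subsolution, $\Phi_tg+\Phi_th\le\Phi_t(g+h)$.

{\it Step 2. Estimates.}
Let $h_0>0$ be the support function of $\Omega_0$, and put $h^\eps=\Phi_th_0$.
Choose $r>0$ with $R[h_0]\ge rI$. Then $h_0-r$ is a support function, so
$\Delta_eh_0\ge r$ and $\gamma_\eps[h_0]\ge r$. Thus
$rf(1,\dots,1)\le\cF_\eps[h_0]\le\max h_0$, and there are $b,B>0$ independent of
$\eps$ with $bh_0\le\cF_\eps[h_0]\le Bh_0$. By comparison,
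$e^{bt}h_0\le\Phi_th_0\le e^{Bt}h_0$. Applying $\Phi_{t'}$ and letting $t\to0$ we
obtain
\begin{equation}\label{timeEst}
bh^\eps\le\partial_th^\eps\le Bh^\eps.
\end{equation}
Let $O_\theta$ be the rotation by the angle $\theta$ in any two-dimensional plane.
With $C$ depending only on $h_0$, the inequalities
\begin{equation}\label{rotEst}
h\circ O_\theta\le(1+C|\theta|)h,\qquad
h\circ O_\theta+h\circ O_{-\theta}\le(2+C\theta^2)h
\end{equation}
hold for $h=h_0$. By the properties of $\Phi_t$ they hold for $h=h^\eps(\cdot,t)$.
So along a sequence $\eps\to0$ the functions $h^\eps$ converge locally uniformly
to a function $h$. It is locally Lipschitz, increasing in $t$, and satisfies
(\ref{rotEst}).

{\it Step 3. Convexity of the limit.}
Let $(\nu_\eps,t_\eps)\to(\nu,t)$, and let $(z_\eps,s_\eps)$ attain the maximum in
the definition of $\gamma_\eps=\gamma_\eps[h^\eps(\cdot,t_\eps)](\nu_\eps)$. Since
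$\bar f(\xi)\le\xi_n$, (\ref{timeEst}) gives
\[
s_\eps\ge\gamma_\eps\ge\partial_th^\eps(\nu_\eps,t_\eps)\ge r_1:=b\min h_0>0.
\]
Hence the pairs $(z_\eps,s_\eps)$ are bounded, and
$h^\eps(\nu_\eps,t_\eps)-z_\eps\cdot\nu_\eps-s_\eps=O(\eps)$. Every limit point
$(z,s)$ therefore touches $h(\cdot,t)$ at $\nu$, and $s\ge r_1$.

As $\nu$ is arbitrary, $h(\cdot,t)$ is a supremum of support functions of balls.
So it is the support function of an open convex set $\Omega_t$, with
$\gamma\ge r_1$. The argument also shows that
\begin{equation}\label{usc}
\limsup\gamma_\eps[h^\eps(\cdot,t_\eps)](\nu_\eps)\le\gamma(\nu,t).
\end{equation}
Convexity and (\ref{rotEst}) give $h(\cdot,t)\in C^{1,1}$ and
$r_1\le\gamma\le\rho_i\le(C+1)h$.

{\it Step 4. The equation.}
We use the argument of Barles and Souganidis \cite{BS} for monotone schemes. A
function that is convex in the space variables and monotone in time has, at almost
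every point, an expansion of second order in space and first order in time
\cite[Appendix 2]{Kry}. So for a.e.\ $(\nu_0,t_0)$ there are a smooth function $p$
on $S$ and a number $V$ with
\[
h(\nu,t)=p(\nu)+V(t-t_0)+o(|\nu-\nu_0|^2+|t-t_0|).
\]
Let $\rho_i$ be the eigenvalues of $R[p](\nu_0)$, and let
$\gamma=\gamma(\nu_0,t_0)$. For $0<\eta<\gamma/3$ put
\[
\phi^\pm=p(\nu)+V(t-t_0)\pm\eta\,(|\nu-\nu_0|^2+t_0-t),\qquad s=\gamma-3\eta .
\]
At $(\nu_0,t_0)$ we have $R[\phi^\pm]=R[p]\pm2\eta I$. Choose a closed spherical
cap $U$ centered at $\nu_0$ and a cylinder $Q=U\times[t_1,t_0]$ so small that
$R[\phi^-]\ge(s+\eta/2)I$ on $Q$, and that on $Q$ the function $h-\phi^+$ has a
strict maximum and $h-\phi^-$ a strict minimum at $(\nu_0,t_0)$.

Let $c_\eps$ be the maximum of $h^\eps-\phi^+$ on $Q$, attained at
$(\nu_\eps,t_\eps)$. Then $c_\eps\to0$ and $(\nu_\eps,t_\eps)\to(\nu_0,t_0)$. For
small $\eps$ we have $\partial_th^\eps\ge V-\eta$ and
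$\Delta_eh^\eps\le\Delta_e\phi^++c_\eps$ at that point. Use bases that converge to
an eigenbasis of $R[p](\nu_0)$. With (\ref{usc}) we get
\begin{equation}\label{sub}
V-\eta\le\bar f(\rho_1+2\eta,\dots,\rho_{n-1}+2\eta,\gamma).
\end{equation}

Now let $c_\eps$ be the minimum of $h^\eps-\phi^-$ on $Q$, attained at
$(\nu_\eps,t_\eps)$. There $\partial_th^\eps\le V+\eta$ and
$\Delta_eh^\eps\ge\Delta_e\phi^-+c_\eps$. We claim that also $\gamma_\eps\ge s$
there, for small $\eps$. The homogeneous extension of
$\phi^-(\cdot,t_\eps)+c_\eps-s$ is convex on the cone over $U$. Let $z_\eps$ be
its gradient at $\nu_\eps$. Then
\[
z_\eps\cdot\mu+s\le\phi^-(\mu,t_\eps)+c_\eps\le h^\eps(\mu,t_\eps)
\quad\mbox{for }\mu\in U,
\]
with equality at $\nu_\eps$. Also $z_\eps\to z_0=Dh(\nu_0,t_0)-s\nu_0$. The pair
$(Dh(\nu_0,t_0)-\gamma\nu_0,\gamma)$ lies below $h(\cdot,t_0)$, which means that
\[
h(\mu,t_0)\ge z_0\cdot\mu+s+3\eta(1-\mu\cdot\nu_0)\quad\mbox{for all }\mu\in S.
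\]
The last term has a positive lower bound outside $U$. By uniform convergence,
$(z_\eps,s)$ touches $h^\eps(\cdot,t_\eps)$ at $\nu_\eps$ for small $\eps$. This
proves the claim.

The diagonal of a symmetric matrix is a convex combination of permutations of its
eigenvalues (Schur). Since $\bar f$ is concave and symmetric, its minimum over
bases is attained at an eigenbasis. Hence
\begin{equation}\label{super}
V+\eta\ge\bar f(\rho_1-2\eta,\dots,\rho_{n-1}-2\eta,\gamma-3\eta).
\end{equation}
Letting $\eta\to0$ in (\ref{sub}) and (\ref{super}) gives (\ref{hEq}).
\end{proof}

\begin{remark}\label{RemLim}
Let $\Omega_0\ni0$ be any bounded open convex set. Approximate it in the Hausdorff
distance by sets $\Omega_0^j$ as in Proposition \ref{PropFlow}. The corresponding
support functions satisfy $0\le\partial_th^j\le\gamma\le\max_Sh^j$, so they are
locally Lipschitz uniformly in $j$. Hence a subsequence of the families
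$\{\Omega^j_t\}$ converges, locally uniformly in $t$, to an expanding, locally
Lipschitz family of convex sets that starts from $\Omega_0$.
\end{remark}

\section{Proof of Theorem \ref{ThConvex}}

We may assume that $0\in\Omega_0$. Suppose first that $\Gamma_0$ is smooth with
positive curvatures, and apply Proposition \ref{PropFlow} with $f=f^{\rm s}$. The
function
\begin{equation}\label{dh}
d_{\Omega_t}(x)=\Bigl(\min_{\nu\in S}\,(h(\nu,t)-x\cdot\nu)\Bigr)^+
\end{equation}
is locally Lipschitz in $(x,t)$. Let $x\in\Omega_t$, and let $\nu$ be the normal
at a nearest boundary point. The function
$t'\mapsto h(\nu,t')-x\cdot\nu-d_{\Omega_{t'}}(x)$ is nonnegative near $t$ and
vanishes at $t$. So $\partial_td_{\Omega_t}(x)=\partial_th(\nu,t)$ whenever both
derivatives exist.

The Gauss map of $\Gamma_t$ is bi-Lipschitz. By (\ref{area}), a null set of
normals therefore corresponds to a null set of points $x$. Thus (\ref{hEq}) shows
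that $\{\Omega_t\}$ moves by (\ref{law}), and by Theorem \ref{ThEquiv} the
function $d_{\Omega_t}$ solves (\ref{evW}).

For general $\Omega_0$, take $\Omega^j_t\to\Omega_t$ as in Remark \ref{RemLim}. By
(\ref{dh}), $d_{\Omega^j_t}\to d_{\Omega_t}$ uniformly. By (\ref{comp}),
$d_{\Omega_t^j}$ converges in $L^2$ to the solution with initial value
$d_{\Omega_0}$. So this solution is $d_{\Omega_t}$, and $\{\Omega_t\}$ moves by
(\ref{law}) by the ``only if'' part of Theorem \ref{ThEquiv}. \qed

\section{Proof of Theorem \ref{ThSmooth}}

{\it Step 1. The equation for a graph.}
Choose a smooth closed hypersurface $\Sigma$, with unit normal $N$, such that
$\Gamma_0=X_{u_0}(\Sigma)$. Here $X_u(y)=y+u(y)N(y)$, $u_0\in C^2(\Sigma)$, and
$N$ is transversal to $\Gamma_0$ and points outward. Fix finitely many charts and
$r_0>0$ such that each point is the center of a coordinate ball of radius $4r_0$.
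We compute in these charts. Constants $C$ depend only on $\Sigma$ and $u_0$.

For $u$ near $u_0$ in $C^2$, the surface $X_u(\Sigma)$ bounds an open set. Let
$\nu_u$ be its outer normal. The reciprocal of $\gamma$ at $X_u(y)$ is the
inscribed curvature (cf.\ \cite{ALM})
\[
k_u(y)=\sup_{z\ne y}q_u(y,z),\qquad
q_u(y,z)=\frac{2\nu_u(y)\cdot(X_u(y)-X_u(z))}{|X_u(y)-X_u(z)|^2}.
\]
For $|e|=1$ and $0<r\le r_0$, Taylor's formula gives
\begin{equation}\label{taylor}
q_u(y,y+re)=-\frac{2\int_0^1(1-\tau)\,\nu_u(y)\cdot D^2X_u(y+\tau re)(e,e)\,d\tau}
{\bigl|\int_0^1DX_u(y+\tau re)e\,d\tau\bigr|^2}.
\end{equation}
As $r\to0$ this tends to the normal curvature in the direction $e$.

Given $u,\tilde u$ near $u_0$ and nearby points $y,\tilde y$, put
\[
\omega=\sup_{|\zeta|\le r_0}|D^2u(y+\zeta)-D^2\tilde u(\tilde y+\zeta)|,\qquad
\sigma=|y-\tilde y|+\|u-\tilde u\|_{C^1}.
\]
By (\ref{taylor}),
$|q_u(y,y+\zeta)-q_{\tilde u}(\tilde y,\tilde y+\zeta)|\le C(\omega+\sigma)$ for
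$0<|\zeta|\le r_0$. Directly from the definition of $q_u$,
\begin{equation}\label{far}
|q_u(y,z)-q_{\tilde u}(\tilde y,z)|\le C(r)\sigma\quad
\mbox{if }z\notin B_r(y),\ |y-\tilde y|\le r/2.
\end{equation}
Taking suprema, we obtain
\begin{equation}\label{kEst}
|k_u(y)-k_{\tilde u}(\tilde y)|\le C(\omega+\sigma).
\end{equation}
In particular $k_{u_0}$ is continuous.

The law (\ref{law}) for the surfaces $X_{u(\cdot,t)}(\Sigma)$ reads
\begin{equation}\label{graphEq}
\partial_tu=\cG[u]:=\frac{F(\kappa,1/k_u)}{N\cdot\nu_u}=G(y,u,Du,D^2u,k_u).
\end{equation}
In (\ref{defF}) the product equals $\det(I-sA)$, where $A$ is the shape operator.
So $G$ is smooth near the compact set of values that its arguments take for
$u=u_0$. Let $a(y)$ and $b(y)$ be its derivatives with respect to $D^2u$ and $k$
at these values. Both are continuous.

The derivative $\partial F/\partial\kappa_i$ is minus the covariance of the
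strictly increasing functions $s$ and $s/(1-\kappa_is)$, with respect to the
weight in (\ref{defF}). It is therefore negative. The second fundamental form is
$-(N\cdot\nu_u)D^2u$ plus terms of lower order, so the tensor $a$ is positive
definite. Also $\partial F/\partial\gamma$ contains the factor
$\prod_i(1-\kappa_i\gamma)$. Hence
\begin{equation}\label{bZero}
b(y)=0\quad\mbox{whenever }k_{u_0}(y)=\max_i\kappa_i(y).
\end{equation}

\begin{lemma}\label{LemLin}
For every $\eps>0$ there are $r_\eps>0$ and $C_\eps$ such that, if
$\|u-u_0\|_{C^2}$, $\|\tilde u-u_0\|_{C^2}$ and $|y-\tilde y|$ are at most
$r_\eps$, then
\[
\bigl|\cG[u](y)-\cG[\tilde u](\tilde y)-a(y):(D^2u(y)-D^2\tilde u(\tilde y))\bigr|
\le C\eps\omega+C_\eps\sigma.
\]
\end{lemma}

\begin{proof}
By (\ref{kEst}) and the uniform continuity of $D^2u_0$, both sets of arguments of
$G$ are close to those for $u_0$ at $y$ when $r_\eps$ is small. By the mean value
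theorem and (\ref{kEst}), the left side is at most
\[
|b(y)|\,|k_u(y)-k_{\tilde u}(\tilde y)|+\eps\omega+C\sigma.
\]
If $|b(y)|<\eps$, we conclude by (\ref{kEst}). On the compact set
$\{|b|\ge\eps\}$, (\ref{bZero}) shows that $k_{u_0}-\max_i\kappa_i$ has a positive
lower bound. By (\ref{taylor}) and (\ref{kEst}) there is then $r>0$, depending on
$\eps$, with the following property. For $y$ in this set and $r_\eps$ small, the
suprema that define $k_u(y)$ and $k_{\tilde u}(\tilde y)$ may both be restricted
to $z\notin B_r(y)$. Now (\ref{far}) gives
$|k_u(y)-k_{\tilde u}(\tilde y)|\le C_\eps\sigma$.
\end{proof}

{\it Step 2. A linear estimate.}
For functions and tensors on $\Sigma\times(0,T]$ put
\[
\|f\|=\sup|f|+\sup\,t^{1/4}\ell^{-1/2}|f(y,t)-f(\tilde y,\tilde t)|,\qquad
\ell=|y-\tilde y|+|t-\tilde t|^{1/2}.
\]
The second supremum is over $t/2\le\tilde t\le t$ and $|y-\tilde y|\le\sqrt t$.
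Put $\|v\|_*=\|\partial_tv\|+\|\nabla^2v\|$, where $\nabla$ is now the covariant
derivative on $\Sigma$.

Let $\eps$ be small, let $\bar a$ be a smooth symmetric tensor with
$|\bar a-a|\le\eps$, and put $\mathcal Lv=\bar a:\nabla^2v$. If $T$ is small,
depending on $\bar a$, then the problem $\partial_tv-\mathcal Lv=f$,
$v(\cdot,0)=v_0$, has a unique solution, and
\begin{equation}\label{schauder}
\|v\|_*\le C_0m,\qquad m=\|f\|+\|v_0\|_{C^2},
\end{equation}
with $C_0$ independent of $\eps$, $\bar a$ and $T$.

Indeed, the maximum principle gives $|v-v_0|\le Cmt$. Subtract from $v$ the first
order Taylor polynomial of $v_0$ at $y$. The difference is at most $Cmt$ on
$B_{2\sqrt t}(y)\times[t/4,t]$. Rescale this cylinder to unit size. For small $T$
the rescaled coefficients have H\"older seminorms at most $1$. The interior
Schauder estimate \cite[Chapter IV]{Lie} bounds the parabolic $C^{2,1/2}$ norm on
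a smaller cylinder by the supremum of the solution and the $C^{1/2}$ norm of the
right side. Scaling back gives (\ref{schauder}). Existence follows by
approximation from the case of smooth data.

{\it Step 3. A fixed point.}
Let $0<\eta\le\theta\le1$. Choose smooth functions $\bar u,\bar g$ on $\Sigma$
such that $v_0=u_0-\bar u$ satisfies $\|v_0\|_{C^2}\le\eta$, and
$|\bar g-\cG[u_0]|\le\eta$. For $u=\bar u+t\bar g+v$, equation (\ref{graphEq})
with initial value $u_0$ becomes
\[
\partial_tv-\mathcal Lv=\mathcal N[v]:=\cG[u]-\bar g-\mathcal Lv,\qquad v(\cdot,0)=v_0.
\]
Let $\mathcal B$ be the set of $v\in C(\Sigma\times[0,T])$ with $v(\cdot,0)=v_0$
and $\|v\|_*\le\theta$. It is convex and compact in the uniform norm. By
(\ref{schauder}) it is nonempty if $C_0\eta\le\theta$. Below, $C'$ denotes
constants that may depend on all the choices except $T$.

Let $v\in\mathcal B$ and let $T$ be small. Then
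$\|u(\cdot,t)-u_0\|_{C^2}\le C\theta$, and we require $C\theta\le r_\eps$.
Interpolation between $C^0$ and $C^2$ gives
$\|u(\cdot,t)-u(\cdot,\tilde t)\|_{C^1}\le C'|t-\tilde t|^{1/2}$.

Apply Lemma \ref{LemLin} with $\tilde u=u_0$ and $\tilde y=y$. Since
$u-u_0=v-v_0+t\bar g$, we get
\begin{align*}
|\mathcal N[v]|&\le|\cG[u_0]-\bar g|+|(a-\bar a):\nabla^2v|+|a:\nabla^2v_0|
+C\eps\theta+C'\sqrt T\\
&\le C(\eta+\eps\theta)+C'\sqrt T.
\end{align*}
Next apply the lemma to $u(\cdot,t)$ and $u(\cdot,\tilde t)$, with points as in
the definition of $\|\cdot\|$. Now $\sigma\le C'\ell$ and
$\omega\le C\theta t^{-1/4}\ell^{1/2}+C'\ell$. So
\begin{align*}
|\mathcal N[v](y,t)-\mathcal N[v](\tilde y,\tilde t)|
&\le|(a-\bar a)(y):(\nabla^2v(y,t)-\nabla^2v(\tilde y,\tilde t))|
+C\eps\omega+C'\ell\\
&\le C\eps\theta\,t^{-1/4}\ell^{1/2}+C'\ell.
\end{align*}
Since $\ell\le2\sqrt t$, these two estimates give
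\[
\|\mathcal N[v]\|\le C_1(\eta+\eps\theta)+C'\sqrt T,
\]
where $C_1$ depends only on $\Sigma$ and $u_0$.

Let $\Psi v$ be the solution of the linear problem with data $\mathcal N[v]$ and
$v_0$. Choose first $\eps\le1/(2C_0C_1)$ and $\bar a$, then $\theta$, then $\eta$,
$\bar u$ and $\bar g$, and finally $T$. By (\ref{schauder}), $\Psi$ then maps
$\mathcal B$ into itself.

If $v_j\to v$ uniformly in $\mathcal B$, then the convergence holds in
$C^2(\Sigma)$ for each $t>0$. So $\sup_y|\mathcal N[v_j]-\mathcal N[v]|\to0$
boundedly on $(0,T]$, and $\Psi v_j\to\Psi v$ uniformly by the maximum principle.
Schauder's fixed point theorem now yields a solution $u$ of (\ref{graphEq}), with
$\partial_tu$ and $\nabla^2u$ bounded and continuous for $t>0$.

{\it Step 4. Conclusion.}
Let $\Omega_t$ be the set bounded by $X_{u(\cdot,t)}(\Sigma)$. Then $d_{\Omega_t}$
is Lipschitz in $(x,t)$. Let $X_{u(\cdot,t)}(y)$ be a boundary point nearest to
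$x\in\Omega_t$. The function
$t'\mapsto|x-X_{u(\cdot,t')}(y)|-d_{\Omega_{t'}}(x)$ is nonnegative and vanishes
at $t$. Hence
$\partial_td_{\Omega_t}(x)=(N\cdot\nu_u)\,\partial_tu=F(\kappa,\gamma)$ wherever
the left side exists. Theorem \ref{ThEquiv} completes the proof. \qed

\section{Proof of Theorem \ref{ThCounter}}\label{PfCounter}

{\it Step 1. The set.}
Write $x=(x',x_n)$, and put
\[
c=\frac1{n+1},\qquad\sigma=\frac c{15},\qquad\eps=\frac{\sigma^2}{1200},\qquad
\phi(r)=Ar^2\sin^2(\pi\log_2r).
\]
The function $\phi(|x'|)$ is $C^{1,1}$, and it is smooth for $x'\ne0$. Let
$\delta=2^{-k}$, with $k$ a large integer. Then $2\delta$ and $4\delta$ are
consecutive zeros of $\phi$. Since $\phi(2r)=4\phi(r)$, we can fix $A$,
independent of $k$, so that
\begin{equation}\label{phiBig}
2\sigma\phi(r)\ge\delta^2\quad\mbox{if }|r-3\delta|\le(1-\eps)\delta.
\end{equation}
Let $\Omega'$ be a smooth open convex set with
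$B_3\cap\{x_n>0\}\subset\Omega'\subset B_4\cap\{x_n>0\}$. Let $\zeta(x')\ge0$ be a
smooth function, supported in $\{|x'|<1\}$ and equal to $1$ near $0$, with
$\zeta(x')\phi(|x'|)\le1$. Define
\[
\Omega_0=\Omega'\cup\{x:\ |x'|<1,\ -\zeta(x')\phi(|x'|)<x_n\le0\}.
\]
Its boundary is $C^{1,1}$, and is smooth away from the origin.

Put $m=3\delta e_1$, and $z_s=m+se_n$ for $\sigma\le s\le1$. The points
$m\pm\delta e_1$ do not belong to $\Omega_0$. Therefore
\begin{equation}\label{d0up}
d_{\Omega_0}(x)\le U(x):=(|x-m|^2+\delta^2)^{1/2}\quad\mbox{for all }x.
\end{equation}
We claim that
\begin{equation}\label{d0low}
d_{\Omega_0}(z_s)^2\ge s^2+(1-2\eps)\delta^2.
\end{equation}
Let $y\notin\Omega_0$. If $y_n>0$, then $|y|\ge3$, and $|y-z_s|^2$ exceeds the
right side. If $y_n\le0$, then
\[
|y-z_s|^2\ge s^2+|y'-3\delta e_1|^2+2\sigma|y_n|.
\]
Either the middle term is at least $(1-\eps)^2\delta^2$, or (\ref{phiBig}) applies
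to $r=|y'|$. In the second case $|y_n|\ge\phi(|y'|)$, so the last term is at least
$\delta^2$. This proves (\ref{d0low}).

{\it Step 2. Barriers.}
Let $0\le t\le\delta^2/300$. By comparison with a cone, $w(\cdot,t)$ vanishes
outside $B_5$. On $B_{10}(m)$ we have $|DU|^2\le100/(100+\delta^2)$, while
$e^{2t}\le1+3t\le1+\delta^2/100$. So $e^tU$ is $1$-Lipschitz on that ball, and
$\min(w,e^tU)\in\cK$. Test (\ref{evW}) with this function. For $g=(w-e^tU)^+$ we
get $\int(\partial_tw-w)g\le0$, and hence
\[
\frac12\frac d{dt}\int g^2=\int g\,(\partial_tw-e^tU)\le\int g^2.
\]
By (\ref{d0up}), $g=0$ at $t=0$. Thus $w\le e^tU$.

Put $\psi(s)=w(z_s,t)^2-s^2$. The bound just proved, together with (\ref{lower})
and (\ref{d0low}), gives
\begin{equation}\label{psiEst}
(1-2\eps)\delta^2+2cts^2\le\psi(s)\le\delta^2+3t(s^2+\delta^2).
\end{equation}

{\it Step 3. The contradiction.}
Let $\delta^2/1200\le t\le\delta^2/300$, and suppose that $w(\cdot,t)=d_\Omega$.
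The function $d_\Omega^2-|x|^2=\inf_{y\notin\Omega}(|y|^2-2x\cdot y)$ is concave,
so $\psi$ is concave. Write $2\sigma=(1-\lambda)\sigma+\lambda$, where
$\lambda=\sigma/(1-\sigma)\ge\sigma$. Using (\ref{psiEst}), $2c\sigma=30\sigma^2$
and $\delta\le\sigma$, we find
\[
(1-2\eps)\delta^2+30\sigma^2t\le(1-\lambda)\psi(\sigma)+\lambda\psi(1)
\le\psi(2\sigma)\le\delta^2+15\sigma^2t.
\]
Thus $15\sigma^2t\le2\eps\delta^2$. But $\sigma^2t\ge\eps\delta^2$, a
contradiction. As $k$ runs over all large integers, the intervals
$[\delta^2/1200,\delta^2/300]$ cover an interval $(0,t_0)$. \qed

\begin{remark}
Mollifying $\zeta\phi$ gives smooth sets that converge to $\Omega_0$ and have
uniformly bounded curvatures. Concavity of $w^2-|x|^2$ passes to the limit, so by
(\ref{comp}) the times $T$ of Theorem \ref{ThSmooth} for these sets tend to zero.
Thus $T$ cannot be bounded below in terms of bounds on curvature and diameter.
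\end{remark}

\section{Compression molding model}\label{Mold}

In the model of \cite{AE} one seeks an expanding family of sets with
\[
\chi_{\Omega_t}-\partial_t\chi_{\Omega_t}\in\partial I_\infty[d_{\Omega_t}],
\]
where $\chi_{\Omega_t}$ is the indicator function and $\partial_t\chi_{\Omega_t}$
is a measure. For $n=2$ the predicted law is $V=\gamma(1-\kappa\gamma/2)$. It was
verified conditionally in \cite{Fel}, and planar convex solutions belong to the
setting of \cite{AF}.

Let $\{\Omega_t\}$ be an expanding, locally Lipschitz family of bounded convex
sets in $\bR^n$ that contain $0$. Its radial function $\varrho(\theta,t)$,
$\theta\in S$, is locally Lipschitz. The normal velocity
$V=(\theta\cdot\nu)\,\partial_t\varrho$ is thus defined a.e. Polar coordinates
give $\frac d{dt}\int_{\Omega_t}v\,dx=\int_{\Gamma_t}vV\,d\cH^{n-1}$. So the
inclusion, in the weak sense of \cite{AE,Fel}, says that for a.e.\ $t$
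\begin{equation}\label{CM}
\int_{\Omega_t}(v-d_{\Omega_t})\,dx\le\int_{\Gamma_t}vV\,d\cH^{n-1}\quad
\mbox{for all $1$-Lipschitz }v.
\end{equation}

\begin{theorem}
Let $\Omega_0\subset\bR^n$ be a bounded open convex set. Exactly one expanding,
locally Lipschitz family of convex sets starts from $\Omega_0$ and satisfies
(\ref{CM}). For a.e.\ $t$ its velocity is
\begin{equation}\label{lawCM}
V=\int_0^\gamma\prod_{i=1}^{n-1}(1-\kappa_is)\,ds\qquad
\cH^{n-1}\mbox{ a.e. on }\Gamma_t.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $0\in\Omega_0$.

{\it Step 1. Equivalence of (\ref{CM}) and (\ref{lawCM}).}
Fix $t$, and let $P:\Omega_t\to\Gamma_t$ be the nearest point projection, which is
defined a.e. By (\ref{area}), the law (\ref{lawCM}) says that $P$ carries Lebesgue
measure on $\Omega_t$ to $V\cH^{n-1}$. This implies (\ref{CM}), because
$v(x)-d_{\Omega_t}(x)\le v(Px)$.

Conversely, (\ref{CM}) says that these two measures have equal mass and that
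$d_{\Omega_t}$ is a Kantorovich potential for them. An optimal plan is then
concentrated on the pairs $(x,y)\in\Omega_t\times\Gamma_t$ with
$d_{\Omega_t}(x)=|x-y|$, that is, on the graph of $P$. This gives (\ref{lawCM}).

{\it Step 2. Existence.}
If $\Gamma_0$ is smooth with positive curvatures, apply Proposition \ref{PropFlow}
with $f=f^{\rm m}$. Let $\nu$ be the normal at $\varrho(\theta,t)\theta$. The
function $t'\mapsto h(\nu,t')-\varrho(\theta,t')\,\theta\cdot\nu$ is nonnegative
and vanishes at $t$. Since the Gauss map is bi-Lipschitz, $V=\partial_th$ a.e. So
(\ref{lawCM}) holds, and hence (\ref{CM}). Integrating in time,
\[
\int_{t_1}^{t_2}\int_{\Omega_t}(v-d_{\Omega_t})\,dx\,dt
\le\int_{\Omega_{t_2}\setminus\Omega_{t_1}}v\,dx .
\]
For general $\Omega_0$ this inequality passes to the limit of Remark \ref{RemLim}.
Differentiating it for a countable dense set of functions $v$ gives (\ref{CM}).

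{\it Step 3. Uniqueness.}
Let $\{\tilde\Omega_t\}$ be a second solution. We have
$|\Omega_t\setminus\tilde\Omega_t|=\frac1n\int_S(\varrho^n-\tilde\varrho^n)^+$.
By Step 1, for a.e.\ $t$,
\begin{align*}
\frac d{dt}|\Omega_t\setminus\tilde\Omega_t|
&=\int_{\Gamma_t\setminus\operatorname{cl}\tilde\Omega_t}V\,d\cH^{n-1}
-\int_{\tilde\Gamma_t\cap\Omega_t}\tilde V\,d\cH^{n-1}\\
&=|\{x\in\Omega_t:Px\notin\operatorname{cl}\tilde\Omega_t\}|
-|\{x\in\tilde\Omega_t:\tilde Px\in\Omega_t\}|.
\end{align*}
If $x$ lies in the first set and in $\tilde\Omega_t$, then
$d_{\tilde\Omega_t}(x)<d_{\Omega_t}(x)$, so $x$ lies in the second set. The right
side is therefore at most $|\Omega_t\setminus\tilde\Omega_t|$. By Gronwall's
inequality and symmetry, the two families coincide.
\end{proof}

\end{document}
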